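\documentclass[a4paper,10pt]{amsart}
\usepackage{a4wide,amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathcal{P}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\renewcommand{\H}{\mathcal{H}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\lal}{\langle}
\newcommand{\ral}{\rangle}
\DeclareMathOperator{\tr}{tr}
\renewcommand{\rho}{\varrho}

\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\title[A short proof of equilibration for damped Euler equations]{A short proof of convergence to equilibrium in Wasserstein distance for damped Euler equations with interaction forces}
\author{Claude}
\date{Autonomous unpublished manuscript}

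\begin{document}

\begin{abstract}
We give a short proof of the theorem of Carrillo, Choi and Tse that energy decaying solutions of a damped Euler system with confinement and interaction forces converge to equilibrium in the 2-Wasserstein distance. The distance is never differentiated and no Lyapunov functional is constructed. Instead, we test the momentum equation with a piecewise affine interpolant of the optimal displacement and use the monotonicity of nearest-point maps. The proof needs less regularity than the original one. When the energy inequality holds between any two times, it gives an explicit exponential rate for every value of the damping.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the long-time behavior of the \emph{damped Euler system}
\begin{equation}\label{eq:euler}
\begin{aligned}
\partial_t\rho_t+\nabla\cdot(\rho_tu_t)&=0,\qquad (t,x)\in\R_+\times\R^d,\\
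\partial_t(\rho_tu_t)+\nabla\cdot(\rho_tu_t\otimes u_t)&=-\rho_t\nabla(\delta_\mu\F)(\mu_t)-\gamma\rho_tu_t.
\end{aligned}
\end{equation}
Here $\mu_t=\rho_t\,dx$ is a probability measure, $\gamma>0$ is the damping, and $\delta_\mu\F=U'(\rho)+V+W\star\mu$ is the first variation of the free energy
\[
\F(\mu)=\int U(\rho)\,dx+\int V\,d\mu+\frac12\iint W(x-x')\,d\mu(x)\,d\mu(x').
\]
For smooth solutions the total energy $\H(\rho,u)=\F(\mu)+\frac12\|u\|^2_{L^2(\mu)}$ satisfies, with equality,
\begin{equation}\label{eq:energy}
\H(\rho_t,u_t)+\gamma\int_s^t\|u_\theta\|^2_{L^2(\mu_\theta)}\,d\theta\le\H(\rho_s,u_s),\qquad 0\le s\le t.
\end{equation}
Only the velocity is dissipated, so \eqref{eq:energy} does not by itself control the density. Carrillo, Choi and Tse \cite[Theorems 3 and 4]{CCT} proved that, under convexity assumptions on $U$, $V$ and $W$, solutions with Lipschitz velocity nevertheless satisfy
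\begin{equation}\label{eq:goal}
W_2(\mu_t,\mu_\infty)\longrightarrow0\qquad\text{as }t\to\infty,
\end{equation}
where $\mu_\infty$ minimizes $\F$. (We use the numbering of the arXiv version of \cite{CCT}.)

Their proof starts from the formula for the first time derivative of $W_2^2$. It bounds the second derivative through second differences of transported couplings and Riemann sums, and inserts this bound into a Lyapunov functional. Chen, Li, Tse and Wright \cite{CLTW} extended the second-derivative estimate to phase space and obtained an exponential rate for a tuned damping. Wang and Li \cite{WL} had reached that rate by differentiating the optimal map, assumed to be smooth. A second-variation inequality for $W_2^2$ also underlies Lu's entropy decay estimate for the underdamped Langevin equation \cite{Lu}; see \cite{LL,Mon} for further developments. Tang, Li and Gangbo \cite{TLG} work with convex functionals on a Hilbert space of maps, but their hypotheses exclude entropy-type terms.

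Our aim is to prove \eqref{eq:goal}, in the generality of \cite{CCT}, by a more direct argument. The idea can be seen on an oscillator $\ddot x+\gamma\dot x+\nabla\Phi(x)=0$ whose potential has a whole set $M$ of minimizers. If $y(t)$ is the point of $M$ nearest to $x(t)$, then formally
\[
\frac{d}{dt}\lal x-y,\dot x\ral=|\dot x|^2-\lal\dot y,\dot x\ral+\lal x-y,\ddot x\ral .
\]
The term with $\dot y$ can be discarded, because the nearest-point map onto \emph{any} set is monotone. Moving projections of this kind are used for convex potentials in \cite{ADLR}, and \cite{WL} contains a related sign condition for smooth transport maps. In Lagrangian variables, \eqref{eq:euler} is such an oscillator, and $M$ is the nonconvex set of all maps whose law is an equilibrium. The obstacle is that $\dot y$ need not exist. However, monotonicity is a statement about increments, so it still applies when $x-y$ is replaced by its piecewise affine interpolant in time. One integration by parts then gives the key inequality (Proposition~\ref{prop:test}). This inequality is due to \cite[Theorem~1]{CCT}; our contribution is its proof and the way it is used. Together with two classical consequences of displacement convexity, it gives at once
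\begin{equation}\label{eq:integral}
\int_0^\infty\big(\H(\rho_t,u_t)-\F(\mu_\infty)\big)\,dt<\infty,
\end{equation}
and \eqref{eq:goal} follows. The same estimate serves with and without confinement. We use neither the Euler--Lagrange equation for $\mu_\infty$ nor the conditions $p'(\rho_t)\in L^2(\mu_t)$ and $p'(\rho_\infty)\in L^2(\mu_\infty)$ that \cite[Corollary~1]{CCT} places on the pressure.

The hypotheses of \cite{CCT} also require the acceleration to be square integrable over the whole half-line $[0,\infty)$. Under that hypothesis, \eqref{eq:integral} follows from convexity alone in one line (Remark~\ref{rem:short}). Since it is an assumption on the long-time behavior itself, our main argument does not use it.

Section~\ref{sec:prelim} fixes the assumptions and proves the convexity inequalities. Section~\ref{sec:test} contains the interpolation argument. Section~\ref{sec:equil} proves \eqref{eq:goal} in Theorems~\ref{thm:conf} and~\ref{thm:int}, and then the decay of the velocity and the exponential rate. The overdamped limit and the one-dimensional examples of \cite{CCT} are not treated here.

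\section{Preliminary results}\label{sec:prelim}

We write $\P_2$ for the probability measures on $\R^d$ with finite second moment, $\P_2^{ac}$ for those with a density, and $T\#\mu$ for the push-forward of $\mu$ by $T$.

\subsection{Assumptions and stationary measures}
The structural assumptions are those of \cite{CCT}.
\begin{enumerate}
\item[{\bf(H1)}] $U\in\C([0,\infty))\cap\C^2((0,\infty))$, $U(0)=0$, and $j\mapsto j^dU(j^{-d})$ is convex and nonincreasing on $(0,\infty)$.
\item[{\bf(H2)}] $V,W\in\C^1(\R^d)$, $W$ is even, and $V_0=V-\frac{c_V}2|x|^2$ and $W_0=W-\frac{c_W}2|x|^2$ are convex. Either $c_V>0$ and $c_V+c_W>0$, or else $V\equiv0$ and $c_V=0<c_W$.
\end{enumerate}
By {\bf(H1)}, the pressure $p(\rho)=\rho U'(\rho)-U(\rho)$, with $p(0)=0$, is nonnegative.

As in \cite{CCT}, we are given a minimizer $\mu_\infty\in\P_2^{ac}$ of $\F$ with finite energy; see \cite{Mc,CMV} for its existence. Thus, whenever $\F(\mu)<\infty$, the three integrals in $\F(\mu)$ converge absolutely. Set
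\[
\begin{array}{lll}
\M=\{\mu_\infty\},&\lambda=c_V+\min\{c_W,0\},&\text{if }V\not\equiv0,\\[2pt]
\M=\{\text{translates of }\mu_\infty\},&\lambda=c_W,&\text{if }V\equiv0.
\end{array}
\]
In both cases $\lambda>0$ and all elements of $\M$ minimize $\F$. If $\mu$ and $\nu$ have the same center of mass, expanding the square shows that
\begin{equation}\label{eq:pyth}
W_2^2\big(\mu,(\id+z)\#\nu\big)=W_2^2(\mu,\nu)+|z|^2,\qquad z\in\R^d.
\end{equation}
So, when $V\equiv0$, the element of $\M$ nearest to $\mu$ is the one with the same center of mass as $\mu$.

The notation $w=\nabla(\delta_\mu\F)(\mu)\in L^2(\mu)$ presupposes that $W\star\mu$ is finite and $p(\rho)\in L^1_{\rm loc}$. It means
\begin{equation}\label{eq:force}
\rho w=\nabla p(\rho)+\rho\nabla V+\rho\,\nabla W\star\mu\qquad\text{in distributions}.
\end{equation}
On a cube, the nonnegative convex function $y\mapsto W_0(y-x')-W_0(0)$ is bounded by its values at the vertices, and its gradient is bounded by its values on a larger cube. Hence finiteness of $W\star\mu$ gives
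\begin{equation}\label{eq:Wloc}
\int\sup_{|y|\le R}\big(|W|+|\nabla W|\big)(y-x')\,d\mu(x')<\infty\qquad\text{for all }R>0.
\end{equation}
In particular, \eqref{eq:force} implies $p(\rho)\in W^{1,1}_{\rm loc}$.

\begin{definition}
An \emph{energy decaying solution} is a distributional solution of \eqref{eq:euler} such that $\mu\in\C([0,\infty),\P_2^{ac})$, the momentum $u_t\mu_t$ is narrowly continuous, $\H(\rho_0,u_0)<\infty$, and \eqref{eq:energy} holds for $s=0$ and all $t\ge 0$.
\end{definition}

Put $w_t=\nabla(\delta_\mu\F)(\mu_t)$ and $G_t=w_t+\gamma u_t$, so that $-G_t$ is the acceleration. We impose the following regularity.
\begin{enumerate}
\item[{\bf(R)}] On each compact subinterval of $(0,\infty)$, the Lipschitz constant of $x\mapsto u_t(x)$ is bounded and $t\mapsto\|G_t\|_{L^2(\mu_t)}$ is integrable.
\end{enumerate}
This is weaker than the regularity in \cite{CCT}, where $\|u_t\|_{L^2(\mu_t)}$ and $\|G_t\|_{L^2(\mu_t)}$ must also belong to $\C([0,\infty))\cap L^2([0,\infty))$.

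\subsection{Optimal maps and convexity inequalities}
Everything in this subsection is classical, up to the generality of the assumptions; see \cite{OV,CMV,CGH} and \cite[Section~10.4]{AGS}. We derive what we need from three theorems of Brenier and McCann. Let $\mu=\rho\,dx\in\P_2^{ac}$ and $\nu\in\P_2$.
\begin{enumerate}
\item[(B)] The optimal coupling of $\mu$ and $\nu$ is unique and equals $(\id,T)\#\mu$, where $T=\nabla\varphi$ with $\varphi$ convex \cite{Br}. If $\nu$ is concentrated on the ball $B_R$, one may take $\varphi$ to be $R$-Lipschitz on $\R^d$.
\item[(M1)] If $\nu=\omega\,dx$, the Alexandrov Hessian satisfies $J=\det\nabla^2\varphi>0$ $\mu$-a.e. Moreover, $\int A(\omega)\,dy=\int_{\{\rho>0\}}A(\rho/J)J\,dx$ for Borel functions $A$ with $A(0)=0$, whenever either side is defined \cite[Theorem~4.4]{Mc}.
\item[(M2)] If $\nu\in\P_2^{ac}$ and {\bf(H1)} holds, the measures $((1-s)\id+sT)\#\mu$ have densities $\rho^s$, and $s\mapsto\int U(\rho^s)\,dx$ is convex on $[0,1]$ \cite[Theorem~2.2]{Mc}.
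\end{enumerate}

\begin{lemma}\label{lem:stab}
Let $\mu,\nu,T$ be as in {\rm(B)}. If $W_2(S_n\#\mu,\nu)\to0$ and $\limsup\|S_n-\id\|_{L^2(\mu)}\le W_2(\mu,\nu)$, then $S_n\to T$ in $L^2(\mu)$.
\end{lemma}

\begin{proof}
The couplings $(\id,S_n)\#\mu$ are tight, and every limit point is an optimal coupling of $\mu$ and $\nu$. By (B) they converge to $(\id,T)\#\mu$. Their second moments are bounded, so we may test with $\lal g(x),y\ral$ for $g\in\C_c(\R^d,\R^d)$. Thus $S_n\rightharpoonup T$ in $L^2(\mu)$. The norms converge too, since their squares are the second moments of $S_n\#\mu$.
\end{proof}

For a vector field $\zeta\in L^2(\mu)$, define
\[
Q(\zeta)=c_V\int|\zeta|^2d\mu+\frac{c_W}2\iint|\zeta(x)-\zeta(x')|^2d\mu\,d\mu=(c_V+c_W)\|\zeta\|_{L^2(\mu)}^2-c_W\Big|\int\zeta\,d\mu\Big|^2.
\]
The next lemma says that $\F$ lies above its tangents. We include the proof because {\bf(H1)} and {\bf(H2)} contain none of the usual growth conditions. Step~1 is the ``weak'' integration by parts that also appears in \cite{AGS,CCT}.

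\begin{lemma}\label{lem:tangent}
Let $\mu=\rho\,dx$ and $\nu=\omega\,dx$ in $\P_2^{ac}$ have finite free energy, and suppose that $w=\nabla(\delta_\mu\F)(\mu)\in L^2(\mu)$. Let $T$ be the optimal map from $\mu$ to $\nu$, and $\zeta=T-\id$. Then
\[
\int\lal w,\zeta\ral\,d\mu\le\F(\nu)-\F(\mu)-\tfrac12Q(\zeta).
\]
\end{lemma}

\begin{proof}
\emph{Step 1: $\nu$ is concentrated on $B_R$.} Then $|T|\le R$. For $n\ge R$, take a radially nonincreasing cut-off $\chi_n\in\C_c^\infty(\R^d)$ equal to $1$ on $B_n$. We test \eqref{eq:force} with $\chi_n\zeta$.

Write $P=p(\rho)$. We have $\lal\nabla\chi_n,\zeta\ral\ge0$, because $\lal x,T(x)-x\ral\le0$ for $|x|\ge R$. Hence
\[
\int\lal\nabla P,\chi_n\zeta\ral\,dx\le\int\lal\nabla(\chi_nP),\nabla\varphi-x\ral\,dx\le\int\chi_nP\,(d-\tr\nabla^2\varphi)\,dx.
\]
For the second inequality, mollify $\varphi$, integrate by parts and apply Fatou's lemma; the mollified Laplacians are nonnegative and converge a.e.\ to $\tr\nabla^2\varphi$. Now $\tr\nabla^2\varphi\ge dJ^{1/d}$, and the convex function $j\mapsto j^dU(\rho j^{-d})$ has slope $-dP$ at $j=1$. Therefore
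\begin{equation}\label{eq:pressure}
\int\lal\nabla P,\chi_n\zeta\ral\,dx\le\int_{\{\rho>0\}}\chi_n\big(U(\rho/J)J-U(\rho)\big)\,dx.
\end{equation}

Let $\V$ be the sum of the two potential terms in $\F$, and let $S_n=\id+\chi_n\zeta$. We symmetrize the interaction term, as \eqref{eq:Wloc} permits, and use {\bf(H2)} to get
\begin{equation}\label{eq:potentials}
\int\lal\nabla V+\nabla W\star\mu,\chi_n\zeta\ral\,d\mu\le\V(S_n\#\mu)-\V(\mu)-\tfrac12Q(\chi_n\zeta).
\end{equation}
Since $S_n(x)$ lies on the segment $[x,T(x)]$, convexity bounds $V_0(S_n(x))$ by the values of $V_0$ at $x$ and $T(x)$. Likewise it bounds $W_0(S_n(x)-S_n(x'))$ by the values of $W_0$ at $x-x'$, $T(x)-x'$, $x-T(x')$ and $T(x)-T(x')$. These bounds are integrable, by finiteness of the energies and \eqref{eq:Wloc}. So $\V(S_n\#\mu)\to\V(\nu)$ by dominated convergence. Adding \eqref{eq:pressure} and \eqref{eq:potentials}, letting $n\to\infty$ and using (M1) proves the claim.

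\emph{Step 2: general $\nu$.} Choose a bounded set $D$ with $\nu(D)>0$ on which $\omega$ is bounded. Define probability measures $\nu_k=\omega_k\,dx$ by
\[
\omega_k=(\mathbf 1_{B_k}+\varepsilon_k\mathbf 1_D)\,\omega,\qquad\varepsilon_k=\nu(\R^d\setminus B_k)/\nu(D).
\]
For large $k$ we have $\omega_k\le2\omega$, while $|U(\omega_k)|$ is uniformly bounded on $D$ and at most $|U(\omega)|$ elsewhere. Dominated convergence gives $\F(\nu_k)\to\F(\nu)$ and $W_2(\nu_k,\nu)\to0$. By Lemma~\ref{lem:stab}, the optimal maps from $\mu$ to $\nu_k$ converge to $T$ in $L^2(\mu)$. Apply Step~1 to $\nu_k$ and pass to the limit.
\end{proof}

\begin{proposition}\label{prop:convex}
Let $\mu\in\P_2^{ac}$ have finite free energy. Let $\nu$ be the element of $\M$ nearest to $\mu$, let $T$ be the optimal map from $\mu$ to $\nu$, and put $r=W_2(\mu,\nu)$. Then
\begin{equation}\label{eq:talagrand}
\frac\lambda2r^2\le\F(\mu)-\F(\mu_\infty).
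\end{equation}
If $w=\nabla(\delta_\mu\F)(\mu)\in L^2(\mu)$, then also
\begin{equation}\label{eq:hwi}
\F(\mu)-\F(\mu_\infty)+\frac\lambda2r^2\le\int\lal x-T(x),w(x)\ral\,d\mu.
\end{equation}
\end{proposition}

\begin{proof}
The field $\zeta=T-\id$ has mean zero when $V\equiv0$, so $Q(\zeta)\ge\lambda r^2$ in both cases. Thus \eqref{eq:hwi} follows from Lemma~\ref{lem:tangent}. By (M2) and {\bf(H2)}, for $0<s<1$,
\[
\F(\nu)\le\F\big((\id+s\zeta)\#\mu\big)\le(1-s)\F(\mu)+s\F(\nu)-\tfrac12s(1-s)Q(\zeta).
\]
Subtract $\F(\nu)$, divide by $1-s$ and let $s\to1$ to obtain \eqref{eq:talagrand}.
\end{proof}

\section{Testing with the optimal displacement}\label{sec:test}

From now on, $(\rho,u)$ is an energy decaying solution satisfying {\bf(R)}. Let $\nu_t$ be the element of $\M$ nearest to $\mu_t$, and let $T_t$ be the optimal map from $\mu_t$ to $\nu_t$. Set
\[
r(t)=W_2(\mu_t,\nu_t),\qquad\K(t)=\int\lal x-T_t(x),u_t(x)\ral\,d\mu_t .
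\]
We abbreviate $\|u_t\|=\|u_t\|_{L^2(\mu_t)}$. This norm is bounded in time by \eqref{eq:energy}.

\subsubsection*{Lagrangian form}
Fix $0<a<b$. On $[a,b]$ the field $u$ is uniformly Lipschitz in $x$. It is also locally bounded, since $\|u_t\|$ and the second moment of $\mu_t$ are bounded. Its flow $X_t$, normalized by $X_a=\id$, therefore consists of homeomorphisms. For such a field, a narrowly continuous family of signed measures $\sigma_t$ that solves $\partial_t\sigma_t+\nabla\cdot(u_t\sigma_t)=0$ and satisfies $\int_a^b\!\int(1+|u_t|)\,d|\sigma_t|\,dt<\infty$ is determined by $\sigma_a$ \cite[Proposition~8.1.7]{AGS}.

This uniqueness gives $\mu_t=X_t\#\mu_a$. It also gives $u_t\mu_t=X_t\#(v_t\mu_a)$, where $v_t=u_a-\int_a^tG_s\circ X_s\,ds$, because both sides solve $\partial_tm+\nabla\cdot(m\otimes u)=-G\mu$ and agree at $t=a$. Hence, in the Hilbert space $L^2(\mu_a)$, the curves $X$ and $\dot X$ are absolutely continuous and
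\begin{equation}\label{eq:lagr}
\dot X_t=u_t\circ X_t,\qquad\ddot X_t=-G_t\circ X_t .
\end{equation}
In particular, $|r(t)-r(s)|\le W_2(\mu_t,\mu_s)\le|t-s|\sup_\theta\|u_\theta\|$, so $r$ is globally Lipschitz.

\begin{proposition}\label{prop:test}
For all $0<a<b$,
\[
\K(b)-\K(a)\le\int_a^b\Big(\|u_t\|^2-\int\lal x-T_t(x),G_t(x)\ral\,d\mu_t\Big)\,dt .
\]
\end{proposition}

\begin{proof}
Norms and inner products are those of $L^2(\mu_a)$. Put $Y_t=T_t\circ X_t$ and $Z_t=X_t-Y_t$, so that $\|Z_t\|=r(t)$ and $\K(t)=\lal Z_t,\dot X_t\ral$. The curve $Z$ is continuous. Indeed, as $s\to t$, Lemma~\ref{lem:stab} applies to the maps $Y_s\circ X_t^{-1}$, because $\nu_s\to\nu_t$ and $\|X_t-Y_s\|\le\|X_t-X_s\|+r(s)\to r(t)$.

The law of $Y_s$ belongs to $\M$, so $\|X_t-Y_t\|^2\le\|X_t-Y_s\|^2$. Adding the same inequality with $s$ and $t$ exchanged gives $\lal Y_t-Y_s,X_t-X_s\ral\ge0$. Thus, for $s<t$,
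\begin{equation}\label{eq:monotone}
\Big\lal\frac{Z_t-Z_s}{t-s},X_t-X_s\Big\ral\le\frac{\|X_t-X_s\|^2}{t-s}\le\int_s^t\|\dot X_\theta\|^2\,d\theta .
\end{equation}
Let $Z^N$ be the piecewise affine interpolant of $Z$ on $N$ equal subintervals of $[a,b]$. On each subinterval $[s,t]$, the left side of \eqref{eq:monotone} equals $\int_s^t\lal\dot Z^N_\theta,\dot X_\theta\ral\,d\theta$. The product rule therefore gives
\[
\K(b)-\K(a)=\int_a^b\Big(\lal\dot Z^N_t,\dot X_t\ral+\lal Z^N_t,\ddot X_t\ral\Big)dt\le\int_a^b\Big(\|\dot X_t\|^2+\lal Z^N_t,\ddot X_t\ral\Big)dt .
\]
Since $Z^N\to Z$ uniformly, \eqref{eq:lagr} yields the claim.
\end{proof}

\begin{remark}
Neither the form of $G$ nor the minimality of $\mu_\infty$ was used. With $\M=\{\sigma\}$ for an arbitrary $\sigma\in\P_2$, the same proof gives the integral inequality of \cite[Theorem~1]{CCT} on $[a,b]$.
\end{remark}

\section{Equilibration in Wasserstein distance}\label{sec:equil}

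Consider the excess energy $E(t)=\H(\rho_t,u_t)-\F(\mu_\infty)$. By \eqref{eq:talagrand},
\begin{equation}\label{eq:coercive}
E(t)\ge\frac\lambda2r(t)^2+\frac12\|u_t\|^2\ge\sqrt\lambda\,r(t)\|u_t\|\ge\sqrt\lambda\,|\K(t)|.
\end{equation}

\begin{proposition}\label{prop:integral}
Assume {\bf(H1)}, {\bf(H2)} and {\bf(R)}. If \eqref{eq:energy} holds for a given $s\ge0$ and all $t\ge s$, then
\begin{equation}\label{eq:tail}
\int_s^\infty E(t)\,dt\le\tau E(s),\qquad\tau=\frac{3}{2\gamma}+\frac{2}{\sqrt\lambda}+\frac{\gamma}{2\lambda}.
\end{equation}
In particular, $r(t)\to0$ as $t\to\infty$ for every energy decaying solution.
\end{proposition}

\begin{proof}
Recall that $G_t=w_t+\gamma u_t$. By \eqref{eq:hwi} and Young's inequality, for a.e.\ $t$,
\[
\int\lal x-T_t,G_t\ral\,d\mu_t\ge\F(\mu_t)-\F(\mu_\infty)+\frac\lambda2r(t)^2-\gamma r(t)\|u_t\|\ge E(t)-\Big(\frac12+\frac{\gamma^2}{2\lambda}\Big)\|u_t\|^2 .
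\]
So Proposition~\ref{prop:test} gives, for $s<a<b$,
\[
\int_a^bE(t)\,dt\le\K(a)-\K(b)+\Big(\frac32+\frac{\gamma^2}{2\lambda}\Big)\int_a^b\|u_t\|^2\,dt .
\]
By \eqref{eq:energy} and \eqref{eq:coercive}, both $|\K(a)|$ and $|\K(b)|$ are at most $E(s)/\sqrt\lambda$, and the last integral is at most $E(s)/\gamma$. This proves \eqref{eq:tail}.

Taking $s=0$ and using \eqref{eq:coercive} again, we find $r\in L^2(0,\infty)$. A square integrable Lipschitz function on $(0,\infty)$ tends to zero.
\end{proof}

\subsection{The case with confinement}

\begin{theorem}\label{thm:conf}
Assume {\bf(H1)} and {\bf(H2)} with $V\not\equiv0$. Every energy decaying solution of \eqref{eq:euler} satisfying {\bf(R)} obeys
\[
\lim_{t\to\infty}W_2(\mu_t,\mu_\infty)=0.
\]
\end{theorem}

\begin{proof}
Here $W_2(\mu_t,\mu_\infty)=r(t)$, and Proposition~\ref{prop:integral} applies.
\end{proof}

\subsection{The case with no confinement}
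It only remains to identify the limiting translate.

\begin{theorem}\label{thm:int}
Assume {\bf(H1)} and {\bf(H2)} with $V\equiv0$, and let $(\rho,u)$ be an energy decaying solution of \eqref{eq:euler} satisfying {\bf(R)}. Translate the minimizer $\mu_\infty$ so that $\int x\,d\mu_\infty=\int x\,d\mu_0+\gamma^{-1}\int u_0\,d\mu_0$. Then
\[
\lim_{t\to\infty}W_2(\mu_t,\mu_\infty)=0.
\]
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:tangent} to $\mu_t$ and its translate by $z\in\R^d$. The right side vanishes, so $\int\lal w_t,z\ral\,d\mu_t\le0$ for all $z$. Hence $\int w_t\,d\mu_t=0$ for a.e.\ $t$. By \eqref{eq:lagr}, the center of mass $c(t)=\int x\,d\mu_t$ solves $\ddot c=-\gamma\dot c$, with $\dot c(t)=\int u_t\,d\mu_t$. Thus $c(t)=\int x\,d\mu_\infty-\gamma^{-1}e^{-\gamma t}\int u_0\,d\mu_0$, and \eqref{eq:pyth} gives
\begin{equation}\label{eq:split}
W_2^2(\mu_t,\mu_\infty)=r(t)^2+\gamma^{-2}e^{-2\gamma t}\Big|\int u_0\,d\mu_0\Big|^2 .
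\end{equation}
Both terms tend to zero.
\end{proof}

\subsection{Decay of the velocity and rates}
The first corollary contains \cite[Corollaries 2 and 3]{CCT} and does not need their additional hypothesis (H3).

\begin{corollary}\label{cor:velocity}
In the setting of Theorem~\ref{thm:conf} or~\ref{thm:int}, suppose as in \cite{CCT} that $\int_0^\infty\|G_t\|^2_{L^2(\mu_t)}\,dt<\infty$. Then $\|u_t\|_{L^2(\mu_t)}\to0$ as $t\to\infty$.
\end{corollary}

\begin{proof}
The function $\|u_t\|^2$ is integrable on $(0,\infty)$ by \eqref{eq:energy}. By \eqref{eq:lagr} it is locally absolutely continuous, with derivative $-2\int\lal u_t,G_t\ral\,d\mu_t$. This derivative is integrable on $(0,\infty)$ as well, so $\|u_t\|^2\to0$.
\end{proof}

\begin{remark}\label{rem:short}
Under the hypothesis of Corollary~\ref{cor:velocity}, even Proposition~\ref{prop:test} can be skipped. Indeed, \eqref{eq:hwi} and Young's inequality give
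\[
E(t)\le\frac1{2\lambda}\|G_t-\gamma u_t\|^2_{L^2(\mu_t)}+\frac12\|u_t\|^2,
\]
and the right side is integrable on $(0,\infty)$. This is \eqref{eq:integral}. Then $r(t)\to0$ as before, and Theorems~\ref{thm:conf} and~\ref{thm:int} follow.
\end{remark}

The Lyapunov computation in \cite{CCT} uses the energy balance in differential form, that is, \eqref{eq:energy} for all $s\le t$. With this information, \eqref{eq:tail} gives a rate by the classical argument of Haraux and Komornik; see \cite{Kom}.

\begin{corollary}\label{cor:rate}
In the setting of Theorem~\ref{thm:conf} or~\ref{thm:int}, suppose that \eqref{eq:energy} holds for all $0\le s\le t$. Then
\[
\frac\lambda2r(t)^2+\frac12\|u_t\|^2_{L^2(\mu_t)}\le E(t)\le E(0)\,e^{1-t/\tau}\qquad\text{for all }t\ge0.
\]
In view of \eqref{eq:split}, $W_2(\mu_t,\mu_\infty)$ decays exponentially in both cases.
\end{corollary}

\begin{proof}
By \eqref{eq:tail}, the function $I(s)=\int_s^\infty E(t)\,dt$ satisfies $I\le-\tau I'$ a.e. Hence $I(s)\le\tau E(0)e^{-s/\tau}$. Since $E$ is nonincreasing, $\tau E(s+\tau)\le I(s)$. This proves the bound for $t\ge\tau$. For $t\le\tau$ it follows from $E(t)\le E(0)$.
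\end{proof}

\begin{remark}
The rate $1/\tau$ is comparable to $\min\{\gamma,\lambda/\gamma\}$, which is the order of the decay rate of the scalar oscillator $\ddot x+\gamma\dot x+\lambda x=0$. The constant is not optimal: for $\gamma=2\sqrt\lambda$, the rate in \cite{WL,CLTW} is $\sqrt\lambda$.
\end{remark}

\end{document}
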